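\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Geodesic stability and cscK metrics]{On geodesic stability and constant scalar curvature K\"ahler metrics\\---a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Cheng that a K\"ahler class contains a cscK metric exactly when it is geodesic stable, with no restriction on the automorphism group. The a priori estimates are included, and are obtained without Moser iteration. We use neither estimates with singular right hand side nor the uniqueness and coercivity theorems for cscK metrics.
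\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\cH$ be the space of smooth functions $\vp$ with $\omega_\vp=\omega_0+\ddb\vp>0$. In \cite{cc1,cc2,cc3}, Chen and Cheng studied constant scalar curvature K\"ahler (cscK) metrics by means of the twisted equation
\begin{equation}\label{twisted}
R_\vp-\underline R=\tr_\vp\chi-\underline\chi .
\end{equation}
Here $R_\vp$ is the scalar curvature of $\omega_\vp$, $\chi$ is a closed real $(1,1)$ form, and $\underline R$, $\underline\chi$ are the averages of $R_\vp$, $\tr_\vp\chi$. Their work ends with a proof of Donaldson's geodesic stability conjecture \cite{Don} for an arbitrary group $G=Aut_0(M,J)$. Our aim is to prove this theorem, estimates included, by a shorter argument.

Write $K$ for the $K$-energy, $(\cE^1,d_1)$ for the completion of $\cH$ in the $L^1$ geodesic distance, and $\cH_0\subset\cH$, $\cE^1_0\subset\cE^1$ for the subsets where the Monge--Amp\`ere energy vanishes. A \emph{ray} will always be a locally finite energy geodesic ray $[0,\infty)\to\cE^1_0$ of unit speed. Two curves $\rho,\rho'$ are \emph{parallel} if $d_1(\rho(t),\rho'(t))$ is bounded. A \emph{holomorphic line} is a continuous curve $h:[0,\infty)\to\cE^1_0$ with $\omega_{h(t)}=\sigma_t^*\omega_{h(0)}$ for some $\sigma_t\in G$. It is \emph{generated by a holomorphic vector field} if $\sigma_t$ can be taken to be a one-parameter subgroup.

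\begin{thm}[{\cite[Theorem 1.1]{cc3}}]\label{main1}
These three conditions are equivalent.
\begin{enumerate}
\item The class $[\omega_0]$ contains no cscK metric.
\item The Futaki invariant is nonzero, or some $\vp\in\cE^1_0$ with $K(\vp)<\infty$ is the origin of a ray along which $K$ is non-increasing and which is parallel to no holomorphic line.
\item The Futaki invariant is nonzero, or every $\vp\in\cE^1_0$ is the origin of a ray with these two properties.
\end{enumerate}
\end{thm}

In (3) we allow $K(\vp)=\infty$, and monotonicity is understood in $\mathbb R\cup\{\infty\}$. Fixing the speed loses nothing, since constant curves are holomorphic lines. The result has a second form, in terms of the slope of $K$ at infinity.

\begin{defn}[\cite{cc3}]
For a ray $\rho$ put $\yen[\rho]=\liminf_{k\to\infty}K(\rho(k))/k$. The class $[\omega_0]$ is \emph{geodesic stable at} $\vp$ if every ray $\rho$ from $\vp$ has $\yen[\rho]\geq0$, with equality only if $\rho$ is parallel to a ray generated by a holomorphic vector field.
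\end{defn}

\begin{thm}[{\cite[Theorems 1.2 and 4.1]{cc3}}]\label{main2}
If $[\omega_0]$ contains a cscK metric, it is geodesic stable at every $\vp\in\cE^1_0$. Conversely, if it is geodesic stable at one $\vp\in\cE_0^1$ with $K(\vp)<\infty$, it contains a cscK metric.
\end{thm}

The properness criterion follows from the same argument. Put $d_{1,G}(\vp,\psi)=\inf_{\sigma\in G}d_1(\vp,\sigma.\psi)$, where $\sigma.\psi\in\cE^1_0$ is the potential of $\sigma^*\omega_\psi$.

\begin{cor}[\cite{BDL2,cc3}]\label{proper}
A cscK metric exists in $[\omega_0]$ if and only if $K$ is bounded below on $\cH_0$ and tends to $+\infty$ there as $d_{1,G}(0,\cdot)\to\infty$.
\end{cor}

The proof in \cite{cc3} takes the estimates of \cite{cc1,cc2} for smooth $\chi$ and adds a second set of estimates, for forms $\chi$ whose potentials are only exponentially integrable. As pointed out there in the case of properness, the second set can be traded for the regularity of $K$-energy minimizers proved in \cite{cc2}. That is the shortest route we know of. We follow it, and shorten it in three places.

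The first is the second order estimate. With $F=\log(\omega_\vp^n/\omega_0^n)$, we show that
\begin{equation}\label{key}
\Delta_\vp Q\geq-C\,(\tr_\vp\omega_0)\,Q,\qquad\text{where}\quad Q=\tr_\vp\omega_0+e^{F/2}|\nabla F|_\vp^2 .
\end{equation}
The weight $e^{F/2}$, and the idea of adding a trace, come from \cite{cc1}. There the trace is $\tr_{\omega_0}\omega_\vp$, and the coefficient on the right is a high power of it. With $\tr_\vp\omega_0$ the two summands of $Q$ scale alike, and all error terms are absorbed at once. We then bound $\sup Q$ by a single application of the maximum principle, using the kind of barrier that the $C^0$ estimate needs anyway. The earlier proofs known to us use a Sobolev inequality and an iteration at this point; see \cite{cc1,cc3}, and \cite{FL} for a recent version.

The second is the passage from existence to stability. In \cite{cc3} it relies on the uniqueness theorem of Berman and Berndtsson \cite{BB}, whose proof involves a perturbation argument along the $G$-orbit, and it also invokes the coercivity theorem of \cite{BDL2,DR}. We observe instead that difference quotients along a geodesic of cscK metrics solve a linear elliptic equation. Such a geodesic is therefore smooth, and a computation of Berndtsson \cite{Bern} shows that it comes from one holomorphic vector field.

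The third is a smaller point. We solve \eqref{twisted} by the Leray--Schauder theorem, so the openness results of \cite{chen15,Hashi,zeng} are not needed. Y.~Liu \cite{Liu} has recently applied Schauder's fixed point theorem to a closely related family of twisted equations.

The other ideas are known, although we give the proofs. The auxiliary Monge--Amp\`ere equation in the $C^0$ estimate is due to \cite{cc1}. The Alexandrov maximum principle was removed from that estimate in \cite{DD,GP}, and our version is essentially the one in \cite[\S3.1]{Liu}. Monge--Amp\`ere barriers for subsolutions of linear equations appear in \cite{GP,GPS}. The integral estimate goes back to \cite{cc1}; versions based on the Chern--Lu formula are in \cite{PTT,JP,FL}, and \cite{FL} is the work closest to our Section 2. Recovering a minimizer by twisting with its smooth approximations is the method of \cite{BDL2,cc2}. Rays are obtained as limits of segments as in \cite{DH,cc2,cc3}.

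No result of \cite{cc1,cc2,cc3} is assumed. Apart from linear elliptic theory and the Leray--Schauder theorem, we quote only classical theorems on the complex Monge--Amp\`ere equation, stated where they are used, and basic properties of $\cE^1$ and $K$, such as convexity and compactness.

The paper is arranged as follows. Section 2 contains the a priori estimates. Section 3 treats minimizers of $K$ and geodesics made of minimizers. Section 4 proves the results stated above. The appendix lists, as (A1)--(A7), the properties of $\cE^1$ and $K$ that we quote.

\section{Scalar curvature type equations with smooth right hand side}

For $\vp\in\cH$ put $d\mu_\vp=\omega_\vp^n/\int_M\omega_0^n$ and $\Ent(\vp)=\int_MF\,d\mu_\vp\geq0$. Since $\Ric(\omega_\vp)=\Ric(\omega_0)-\ddb F$, equation \eqref{twisted} is the system
\begin{align}
&\omega_\vp^n=e^F\omega_0^n,\label{eq1}\\
&\Delta F=\tr_\vp\theta-\underline\theta,\qquad\theta=\Ric(\omega_0)-\chi.\label{eq2}
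\end{align}
In this section $\Delta f=g_\vp^{i\bar j}f_{i\bar j}$, $|\nabla f|^2=g_\vp^{i\bar j}f_if_{\bar j}$, and $\|\cdot\|_p$ is the norm of $L^p(\mu_\vp)$. The $C^k$ norms always refer to $\omega_0$. We write $S=\tr_\vp\omega_0$, so that
\begin{equation}\label{Sfacts}
\Delta\vp=n-S,\qquad\|S\|_1=n,\qquad S\geq ne^{-F/n}.
\end{equation}

\begin{thm}\label{estimate}
Let $\vp\in\cH$ solve \eqref{twisted}, with $\chi$ smooth and $\sup_M\vp=0$. For each $k\geq1$,
\[
\omega_\vp\geq C_k^{-1}\omega_0,\qquad\|\vp\|_{C^k}\leq C_k,
\]
where $C_k$ depends only on $k$, $(M,\omega_0)$ and upper bounds for $\Ent(\vp)$ and $\|\chi\|_{C^k}$.
\end{thm}

Below, $C$ denotes constants with this dependence for $k=1$. We use three classical theorems.
\begin{itemize}
\item (Yau \cite{Yau}) For smooth $f>0$ with $\int_Mf\,d\mu_0=1$ there is a unique $\psi\in\cH$ with $\omega_\psi^n=f\omega_0^n$ and $\sup_M\psi=0$.
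\item (Ko\l odziej \cite{Kol}) This $\psi$ is bounded in terms of $\omega_0$ and $\int_Mf^2d\mu_0$.
\item (Tian \cite{Tian}) There are $\alpha>0$ and $C$, depending only on $\omega_0$, such that $\int_Me^{-\alpha\psi}d\mu_0\leq C$ for all $\psi\in\cH$ with $\sup_M\psi=0$.
\end{itemize}
Given a smooth function $b>0$, we call the solution $\psi\in\cH$ of
\[
\omega_\psi^n=\big(b/\|b\|_n\big)^n\omega_\vp^n,\qquad\sup_M\psi=0
\]
the \emph{barrier of $b$}. By the arithmetic-geometric mean inequality it satisfies
\begin{equation}\label{barrier}
S+\Delta\psi=\tr_\vp\omega_\psi\geq b/\|b\|_n .
\end{equation}

\subsection{Boundedness of $F$ and $\vp$}

\begin{lem}\label{C0}
$|F|+|\vp|\leq C$.
\end{lem}

\begin{proof}
Fix $A$ with $A\omega_0\pm\theta\geq\omega_0$, and put $H=F-A\vp\geq F$. By \eqref{eq2} and \eqref{Sfacts},
\begin{equation}\label{twosided}
\Delta H\geq S-C,\qquad\Delta(F+A\vp)\leq C-S.
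\end{equation}
We have $\|F\|_1\leq\Ent(\vp)+1$, because $xe^x\geq-1/e$. Jensen's inequality gives $\alpha\|\vp\|_1\leq\Ent(\vp)+\log\int_Me^{-\alpha\vp}d\mu_0\leq C$. So the function $b=(1+H^2)^{1/(2n)}$ has $1\leq\|b\|_n\leq C$. Let $\psi$ be its barrier and $\eps=\min(1,\alpha/4)$. By \eqref{barrier} and \eqref{twosided},
\[
\Delta(H+\eps\psi)\geq\eps\,b/\|b\|_n-C.
\]
At a maximum point of $H+\eps\psi$ we get $b\leq C$, hence $H\leq C$. Since $\psi\leq0$, it follows that
\begin{equation}\label{Fpsi}
F\leq H\leq C-\eps\psi\quad\text{on }M.
\end{equation}
By Tian's theorem $\int_Me^{4F}d\mu_0\leq C$, and by Ko\l odziej's theorem $\vp$ is bounded. Then $\omega_\psi^n/\omega_0^n\leq(1+|H|)e^F\leq C(1+e^{2F})$ is bounded in $L^2(\mu_0)$, so $\psi$ is bounded as well. Now \eqref{Fpsi} gives $F\leq C$.

At a minimum point of $F+A\vp$, \eqref{Sfacts} and \eqref{twosided} give $ne^{-F/n}\leq S\leq C$. As $\vp$ is bounded, $F\geq-C$ on $M$.
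\end{proof}

In particular $S\geq C^{-1}$ and $|\Delta F|\leq CS$. We use these bounds freely.

\subsection{Integral estimate of $\tr_\vp\omega_0$}

At a given point, choose holomorphic normal coordinates for $\omega_\vp$ in which the components of $\omega_0$ are $g_{i\bar j}=\lambda_i\delta_{ij}$ at that point. Thus $S=\sum\lambda_i$. Let $\nabla^0$ and $R^0$ be the connection and curvature of $\omega_0$, and put
\[
\Gamma_{ki}=\nabla^0_{\partial_k}\partial_i,\qquad|\Gamma|^2=\sum_{i,k}|\Gamma_{ki}|^2_{\omega_0}.
\]
For any $(1,1)$ form $\eta$ we have at this point
\[
\partial_k\tr_\vp\eta=\sum_i\partial_k\eta_{i\bar i}=\sum_i(\nabla^0_k\eta)_{i\bar i}+\sum_{i,l}\Gamma_{ki}^l\eta_{l\bar i}.
\]
Take $\eta=\omega_0$ and $\eta=\theta$. Since $|\partial_i|^2_{\omega_0}=\lambda_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gradtrace}
|\nabla S|\leq S^{1/2}|\Gamma|,\qquad|\nabla\Delta F|\leq C\big(S^{1/2}|\Gamma|+S^{3/2}\big).
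\end{equation}
Differentiating $S=g_\vp^{i\bar j}g_{i\bar j}$ twice gives the Chern--Lu formula \cite{Lu}
\[
\Delta S=|\Gamma|^2+\sum_i\lambda_i\Ric(\omega_\vp)_{i\bar i}-\sum_{i,k}R^0_{i\bar ik\bar k}.
\]
Here $|R^0_{i\bar ik\bar k}|\leq C\lambda_i\lambda_k$ and $\Ric(\omega_\vp)_{i\bar i}\geq-C\lambda_i-F_{i\bar i}$. Therefore
\begin{equation}\label{CL}
\Delta S\geq|\Gamma|^2-\sum_i\lambda_iF_{i\bar i}-CS^2.
\end{equation}

\begin{lem}\label{Lp}
$\|S\|_{4n}\leq C$.
\end{lem}

\begin{proof}
By \eqref{gradtrace} and \eqref{CL}, $\Delta\log S\geq-S^{-1}\sum\lambda_iF_{i\bar i}-CS$. The first term on the right is nearly a divergence. Indeed, the vector field $V^j=S^{-1}g_\vp^{j\bar l}g_{i\bar l}\,g_\vp^{i\bar m}F_{\bar m}$ has $|V|_\vp\leq|\nabla F|$. As $\omega_0$ is closed, $\sum_j\partial_jg_{i\bar j}=S_i$ at our point, and so
\[
\dv V=\sum_j\partial_jV^j=\frac1S\sum_i\lambda_iF_{i\bar i}+\sum_i\Big(1-\frac{\lambda_i}S\Big)(\log S)_iF_{\bar i}.
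\]
Hence, with a controlled constant $C'$,
\begin{equation}\label{logS}
\Delta\log S\geq-\re\dv V-|\nabla F|\,|\nabla\log S|-C'S.
\end{equation}
For a large controlled $A'$, the bounded function $U=F^2-A'\vp\geq0$ satisfies $\Delta U\geq2|\nabla F|^2+S-C$. Since $\Delta e^U=e^U(\Delta U+|\nabla U|^2)$, this gives
\begin{equation}\label{eU}
\Delta e^U\geq|\nabla F|\,|\nabla e^U|+|\nabla F|^2+S-C.
\end{equation}
Put $p=4n-1$ and $w=\log S+(p+C')e^U$. Adding $p+C'$ times \eqref{eU} to \eqref{logS}, we get
\[
\Delta w\geq-\re\dv V-|\nabla F|\,|\nabla w|+p|\nabla F|^2+S-C.
\]
Multiply by $e^{pw}$ and integrate by parts:
\[
0\geq\int_Me^{pw}\Big(p|\nabla w|^2-(p+1)|\nabla F|\,|\nabla w|+p|\nabla F|^2+S-C\Big)d\mu_\vp .
\]
The gradient terms have nonnegative sum, because $p+1\leq2p$. Since $S\leq e^w\leq CS$, we are left with $\|S\|_{p+1}^{p+1}\leq C\|S\|_p^p\leq C\|S\|_{p+1}^p$.
\end{proof}

\subsection{Pointwise estimate of $\tr_\vp\omega_0$ and $\nabla F$}

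\begin{prop}\label{C2}
$Q=S+e^{F/2}|\nabla F|^2\leq C$.
\end{prop}

\begin{proof}
We first prove \eqref{key}. In the coordinates above, with summation over $i$ and $j$,
\begin{align*}
\Delta|\nabla F|^2&=|F_{ij}|^2+|F_{i\bar j}|^2+\Ric(\omega_\vp)_{i\bar j}F_jF_{\bar i}+2\re\big(F_{\bar i}(\Delta F)_i\big),\\
\re\big(F_{\bar i}(|\nabla F|^2)_i\big)&=\re\big(F_{ij}F_{\bar i}F_{\bar j}\big)+F_{i\bar j}F_jF_{\bar i}.
\end{align*}
The sum of these two lines and $(\frac14|\nabla F|^2+\frac12\Delta F)|\nabla F|^2$ is
\begin{align*}
e^{-F/2}\Delta\big(e^{F/2}|\nabla F|^2\big)={}&|F_{ij}+\tfrac12F_iF_j|^2+|F_{i\bar j}|^2+\Ric(\omega_0)_{i\bar j}F_jF_{\bar i}\\
&+\tfrac12|\nabla F|^2\Delta F+2\re\big(F_{\bar i}(\Delta F)_i\big).
\end{align*}
The third and fourth terms are at least $-CS|\nabla F|^2$, and the last is controlled by \eqref{gradtrace}. Together with \eqref{CL}, this yields
\begin{align*}
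\Delta Q\geq{}&\Big(|\Gamma|^2-CS^{1/2}|\nabla F|\,|\Gamma|\Big)+\sum_i\Big(e^{F/2}F_{i\bar i}^2-\lambda_iF_{i\bar i}\Big)\\
&-C\Big(S^2+S^{3/2}|\nabla F|+S|\nabla F|^2\Big).
\end{align*}
The first bracket is at least $-CS|\nabla F|^2$, and the sum is at least $-CS^2$. Hence $\Delta Q\geq-C''SQ$ for a controlled constant $C''$, which is \eqref{key}.

Now put $N=\|SQ\|_{2n}$, and let $\psi$ be the barrier of $b=SQ+N$. We have $N\leq\|b\|_n\leq\|b\|_{2n}\leq2N$. Since $F$ is bounded, $\omega_\psi^n/\omega_0^n$ is therefore bounded in $L^2(\mu_0)$, and $|\psi|\leq C$ by Ko\l odziej's theorem. By \eqref{Sfacts} and \eqref{barrier}, $\Delta(\psi-\vp)\geq SQ/(2N)-n$. Thus
\[
\Delta\Big(Q+2(C''+1)N(\psi-\vp)\Big)\geq SQ-CN.
\]
At a maximum point of the function in brackets we have $SQ\leq CN$, hence $Q\leq CN$. As $\psi-\vp$ is bounded, $Q\leq CN$ on all of $M$. By H\"older's inequality and Lemma \ref{Lp},
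\[
\sup_MQ\leq C\|S\|_{4n}\|Q\|_{4n}\leq C\big(\sup_MQ\big)^{1-\frac1{4n}}\|Q\|_1^{\frac1{4n}}.
\]
So $\sup_MQ\leq C\|Q\|_1$. Finally $\|Q\|_1\leq C$, because $\|S\|_1=n$ and
\[
\int_M|\nabla F|^2d\mu_\vp=-\int_MF\Delta F\,d\mu_\vp\leq C\|S\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
The bounds on $Q$ and $F$ give $C^{-1}\omega_0\leq\omega_\vp\leq C\omega_0$ and $\|F\|_{C^1}\leq C$. By the Evans--Krylov estimate in the form of \cite{Wang,TWWY}, a solution of \eqref{eq1} with these bounds and $|\vp|\leq C$ is bounded in $C^{2,\gamma}$, for some controlled $\gamma\in(0,1)$. Schauder estimates, applied in turn to \eqref{eq2} and to the differentiated equation \eqref{eq1}, bound the higher derivatives.
\end{proof}

\section{Minimizers of the $K$-energy}

The Monge--Amp\`ere energy $E$ and the functionals $J_\chi$ vanish at $0$ and have first variations
\[
\frac{dE}{dt}=\int_M\dot\vp\,d\mu_\vp,\qquad\frac{dJ_\chi}{dt}=\int_M\dot\vp\,(\tr_\vp\chi-\underline\chi)\,d\mu_\vp .
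\]
The $K$-energy and its twisted version are
\[
K=\Ent-J_{\Ric(\omega_0)},\qquad K_\chi=K+J_\chi,
\]
and the critical points of $K_\chi$ are the solutions of \eqref{twisted}. We also need Aubin's functional
\begin{equation}\label{Idef}
\begin{split}
I(v,\vp)&=\int_M(\vp-v)(d\mu_v-d\mu_\vp)\\
&=\frac1{\int_M\omega_0^n}\sum_{k=0}^{n-1}\int_M\sqrt{-1}\,\partial(\vp-v)\wedge\bar\partial(\vp-v)\wedge\omega_v^k\wedge\omega_\vp^{n-1-k}.
\end{split}
\end{equation}
Apart from $E$, these functionals are unchanged when a constant is added to $\vp$. A potential with $E(\vp)=0$ vanishes somewhere, so Theorem \ref{estimate} also holds with the normalization $\vp\in\cH_0$. By (A6) and (A3), for $v\in\cH_0$ and $\vp\in\cH$,
\begin{equation}\label{entbound}
\text{upper bounds for $d_1(0,v)$, $I(v,\vp)$, $K(\vp)$ give one for $\Ent(\vp)$.}
\end{equation}

This section is devoted to the following theorem, whose first part is due to Chen and Cheng \cite{cc2}.

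\begin{thm}\label{minimizers}
\leavevmode
\begin{enumerate}
\item Every minimizer of $K$ on $\cE^1_0$ is a smooth cscK potential.
\item Every ray consisting of minimizers is generated by a holomorphic vector field.
\end{enumerate}
\end{thm}

We begin by solving the twisted equation.

\begin{lem}\label{solve}
Suppose $K$ is bounded below on $\cH$. Then for all $v\in\cH_0$ and $\eps>0$, equation \eqref{twisted} with $\chi=\eps\omega_v$ has a solution in $\cH$.
\end{lem}

\begin{proof}
Fix $\gamma\in(0,1)$ and $A>0$ with $\chi_0=\Ric(\omega_0)+A\omega_0>0$. By the Aubin--Yau theorem \cite{Aubin,Yau}, for $f\in C^{3,\gamma}(M)$ the equation
\[
\omega_\vp^n=e^{A\vp+f}\omega_0^n,\qquad\omega_\vp>0
\]
has a unique solution $\vp\in C^{5,\gamma}$. When $f$ ranges over a bounded set, $\vp$ is bounded in $C^{5,\gamma}$ and $\omega_\vp$ is uniformly positive. Define $Tf$ by the linear equation
\[
\Delta_\vp(Tf)=\tr_\vp(\chi_0-\chi)-(\underline{\chi_0}-\underline\chi),\qquad\int_MTf\,d\mu_0=0.
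\]
By Schauder estimates, $T$ maps bounded subsets of $C^{3,\gamma}$ to bounded subsets of $C^{5,\gamma}$. Since both equations are uniquely solvable, $T$ is a continuous compact map of $C^{3,\gamma}$ to itself. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, it has a fixed point provided the solutions of $f=sTf$, $0<s\leq1$, form a bounded set.

Let $f=sTf$. Bootstrapping shows that $f$ and $\vp$ are smooth. As $F=A\vp+f$,
\[
R_\vp=\tr_\vp\Ric(\omega_0)-\Delta_\vp F=\tr_\vp\big((1-s)\chi_0+s\chi\big)+\text{const}.
\]
So $\vp$ solves \eqref{twisted} for the K\"ahler form $(1-s)\chi_0+s\chi$, and a fixed point of $T$ gives the solution we want. By (A5), $\vp$ minimizes the corresponding twisted energy. Comparing with $0$,
\[
(1-s)K_{\chi_0}(\vp)+sK_\chi(\vp)\leq0.
\]
But $K_{\chi_0}=\Ent+AJ_{\omega_0}\geq0$ by (A6). Hence $K_\chi(\vp)\leq0$, and (A6) gives
\[
K(\vp)+\frac\eps{n+1}I(v,\vp)\leq-\eps J_{\omega_v}(v).
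\]
Since $K$ is bounded below and $I\geq0$, both $K(\vp)$ and $I(v,\vp)$ are bounded independently of $s$ and $f$. By \eqref{entbound} and Theorem \ref{estimate}, $F$ and $\vp-\sup_M\vp$ are bounded in every $C^k$. The same holds for $f=F-A\vp$, because it has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers}(1)]
Let $u$ be a minimizer; then $K$ is bounded below. By (A3) there are $u_j\in\cH_0$ with $d_1(u_j,u)\to0$ and $K(u_j)\to K(u)$. Choose $\eps_j\in(0,1)$ so small that $\chi_j=\eps_j\omega_{u_j}\to0$ in $C^\infty$. By Lemma \ref{solve} there is a solution $\vp_j\in\cH_0$ of \eqref{twisted} for $\chi_j$. By (A5), $K_{\chi_j}(\vp_j)\leq K_{\chi_j}(u_k)$ for all $k$. Subtract $\eps_jJ_{\omega_{u_j}}(u_j)$ from both sides, apply (A6), and let $k\to\infty$:
\[
K(\vp_j)+\frac{\eps_j}{n+1}I(u_j,\vp_j)\leq K(u)+C\eps_j\,d_1(u_j,u).
\]
So $K(\vp_j)$ is bounded above. Since $K(\vp_j)\geq K(u)$, we can also cancel $\eps_j$ to get
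\[
I(u_j,\vp_j)\leq C\,d_1(u_j,u)\to0.
\]
By \eqref{entbound} and Theorem \ref{estimate}, a subsequence of $\vp_j$ converges smoothly to some $\vp\in\cH_0$, and $\omega_\vp$ is cscK. The forms $\omega_{\vp_j}$ are uniformly positive, so the term $k=0$ in \eqref{Idef} shows that $d(\vp_j-u_j)\to0$ in $L^2$. Since $u_j\to u$ in $L^1$, the function $\vp-u$ is constant. The normalization gives $u=\vp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers}(2)]
Write the ray as $u_t=u(t,\cdot)$, and restrict $t$ to an arbitrary interval $[0,L]$. By part (1), each $u_t$ is a smooth cscK potential. By (A3) the entropies are bounded. So by Theorem \ref{estimate} the $u_t$ are bounded in every $C^k(M)$, and the $\omega_{u_t}$ are uniformly positive. The endpoints lie in $\cH$, so the last assertion of (A1) applies. Thus $u$ is Lipschitz and, since $\omega_{u_t}>0$, its weak derivatives satisfy
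\begin{equation}\label{geodesic}
\ddot u=g_u^{i\bar j}\,\dot u_i\,\dot u_{\bar j}.
\end{equation}

The linearization of scalar curvature at $\vp$ is $DR_\vp(w)=-\Delta_\vp^2w-\langle\Ric(\omega_\vp),\ddb w\rangle_\vp$. Since $R_{u_s}=R_{u_t}$, the quotient $w=(u_t-u_s)/(t-s)$ solves
\begin{equation}\label{quotient}
\Big(\int_0^1DR_{(1-\lambda)u_s+\lambda u_t}\,d\lambda\Big)w=0.
\end{equation}
These fourth order operators are uniformly elliptic, with coefficients bounded in every $C^k$. The quotients $w$ are uniformly bounded, so elliptic estimates bound them in every $C^k$. In other words, $\partial_t^m\partial_x^\beta u$ is bounded for $m\leq1$ and all $\beta$. By \eqref{geodesic} and induction, the same is true for all $m$. So $u$ is smooth on $[0,L]\times M$.

Letting $s\to t$ in \eqref{quotient} gives $DR_{u_t}(\dot u_t)=0$. At a cscK metric, $-DR$ is the Lichnerowicz operator $\mathcal D^*\mathcal D$, where $\mathcal Dw=\bar\partial(g^{i\bar j}w_{\bar j}\partial_i)$; see \cite[Chapter 4]{Sz}. Hence the vector field $X_t$ defined by $(g_u)_{i\bar j}X^i=\dot u_{\bar j}$ is holomorphic. Differentiate this relation in $t$ and use \eqref{geodesic}:
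\[
(g_u)_{i\bar j}\dot X^i+\dot u_{i\bar j}X^i=\ddot u_{\bar j}=(X^i\dot u_i)_{\bar j}=X^i\dot u_{i\bar j}.
\]
So $X_t=X$ does not depend on $t$. Moreover $\iota_X\omega_{u_t}=\sqrt{-1}\,\bar\partial\dot u_t$, and Cartan's formula gives $\mathcal L_{\re X}\,\omega_{u_t}=\ddb\dot u_t=\partial_t\omega_{u_t}$. Therefore $\omega_{u_t}=\sigma_t^*\omega_{u_0}$, where $\sigma_t\in G$ is the flow of $\re X$.
\end{proof}

\begin{rem}
By (A3) and (A5), the geodesic segment joining two cscK potentials consists of minimizers, and the last proof applies to it. So the uniqueness of cscK metrics modulo $G$, due to \cite{BB}, follows as well.
\end{rem}

\section{Geodesic stability and cscK metrics}

Theorems \ref{main1} and \ref{main2} will be read off from the next statement.

\begin{thm}\label{cases}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $[\omega_0]$ contains a cscK metric. Then the Futaki invariant vanishes, every ray has $\yen\geq0$, and every ray with $\yen=0$ is parallel to a ray generated by a holomorphic vector field.
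\item[(b)] Suppose the Futaki invariant is nonzero. Then every $\vp\in\cE_0^1$ with $K(\vp)<\infty$ is the origin of a ray with $\yen<0$.
\item[(c)] Suppose the Futaki invariant vanishes and there is no cscK metric. Then every $\vp\in\cE^1_0$ is the origin of a ray along which $K$ is non-increasing and $d_{1,G}(0,\cdot)\to\infty$.
\end{enumerate}
\end{thm}

All the rays we need come from one construction.

\begin{lem}\label{limitray}
Let $\vp,\psi_j\in\cE^1_0$ and $a\in\mathbb R$. Assume $K(\vp)<\infty$, $\ell_j=d_1(\vp,\psi_j)\to\infty$ and $\limsup K(\psi_j)/\ell_j\leq a$. Then there is a ray $r$ from $\vp$ with
\[
K(r(t))\leq K(\vp)+at\qquad\text{for all }t\geq0,
\]
and with the following further properties.
\begin{enumerate}
\item If $\psi_j=\rho(t_j)$ for a ray $\rho$, then $r$ is parallel to $\rho$.
\item If $\ell_j\leq d_{1,G}(\vp,\psi_j)+1$ for all $j$, then $d_{1,G}(\vp,r(t))\geq t-1$.
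\end{enumerate}
\end{lem}

\begin{proof}
Let $r_j:[0,\ell_j]\to\cE^1_0$ be the unit speed geodesic from $\vp$ to $\psi_j$. By convexity,
\[
K(r_j(t))\leq\Big(1-\frac t{\ell_j}\Big)K(\vp)+\frac t{\ell_j}K(\psi_j).
\]
By (A4), $\{r_j(t)\}_j$ is precompact for each $t$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, and by (A2) the limit $r$ is a ray. Lower semicontinuity gives the bound on $K(r(t))$.

In case (1) we have $|\ell_j-t_j|\leq d_1(\vp,\rho(0))$, so $\ell_j/t_j\to1$. The segments $r_j$ and $\rho|_{[0,t_j]}$ end at the same point. Hence (A2) gives $d_1(r_j(t\ell_j/t_j),\rho(t))\leq d_1(\vp,\rho(0))$ for $t\leq t_j$, and we let $j\to\infty$.

In case (2) we let $j\to\infty$ in
\[
d_{1,G}(\vp,r_j(t))\geq d_{1,G}(\vp,\psi_j)-d_1(r_j(t),\psi_j)\geq(\ell_j-1)-(\ell_j-t).\qedhere
\]
\end{proof}

The next lemma moves the origin of a ray, even to a point where $K$ is infinite. Parallel rays exist in greater generality \cite{DL}, but our case is immediate.

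\begin{lem}\label{move}
Let $\rho$ be a ray with $\yen[\rho]\leq0$. Then every $\vp\in\cE^1_0$ is the origin of a ray parallel to $\rho$ along which $K$ is non-increasing.
\end{lem}

\begin{proof}
By (A2), the distance between two parallel rays is convex and bounded, hence non-increasing. In particular there is at most one ray $r_\vp$ from $\vp$ parallel to $\rho$. If $K(\vp)<\infty$, Lemma \ref{limitray}(1) with $a=0$ shows that $r_\vp$ exists and that
\begin{equation}\label{below}
K(r_\vp(t))\leq K(\vp).
\end{equation}
For general $\vp$, take $\vp_k\in\cH_0$ converging to $\vp$. Then $d_1(r_{\vp_k}(t),r_{\vp_l}(t))\leq d_1(\vp_k,\vp_l)$. So the rays $r_{\vp_k}$ converge uniformly on $[0,\infty)$, and the limit is a ray from $\vp$ parallel to $\rho$. Thus $r_\vp$ always exists, and \eqref{below} holds trivially when $K(\vp)=\infty$. By uniqueness $r_\vp(s+t)=r_{r_\vp(s)}(t)$. Applying \eqref{below} at the point $r_\vp(s)$ gives $K(r_\vp(s+t))\leq K(r_\vp(s))$.
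\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
Let $\kappa:G\to\mathbb R$ be the homomorphism in (A7).

(a) A cscK potential $u\in\cH_0$ minimizes $K$ on $\cE^1_0$, by (A5) and (A3). So $K$ is bounded below, which forces $\kappa=0$ and $\yen\geq0$. Suppose $\yen[\rho]=0$. Lemma \ref{move} gives a ray from $u$, parallel to $\rho$, along which $K$ is non-increasing. This ray consists of minimizers, and Theorem \ref{minimizers}(2) applies.

(b) Choose $\sigma\in G$ with $\kappa(\sigma)<0$, and put $\psi_j=\sigma^j.\vp$. Then $K(\psi_j)=K(\vp)+j\kappa(\sigma)\to-\infty$, so $\ell_j=d_1(\vp,\psi_j)\to\infty$ by (A3). Also $\ell_j\leq j\,d_1(\vp,\sigma.\vp)$. Apply Lemma \ref{limitray} with $a=\kappa(\sigma)/d_1(\vp,\sigma.\vp)<0$.

(c) Take $\psi_j\in\cE^1_0$ with $K(\psi_j)\to\inf K\in[-\infty,0]$. Since $K$ is $G$-invariant, we may assume $d_1(0,\psi_j)\leq d_{1,G}(0,\psi_j)+1$. A bounded subsequence would accumulate at a minimizer, by (A4) and lower semicontinuity, and Theorem \ref{minimizers}(1) would give a cscK metric. So $d_1(0,\psi_j)\to\infty$. Lemma \ref{limitray}(2) with $a=0$ gives a ray $\rho$ from $0$ such that
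\begin{equation}\label{escape}
K(\rho(t))\leq0,\qquad d_{1,G}(0,\rho(t))\geq t-1.
\end{equation}
Now move its origin to $\vp$ by Lemma \ref{move}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The function $d_{1,G}(0,\cdot)$ is constant on a holomorphic line. So the rays in (c) are parallel to no holomorphic line. Note also that $\yen[\rho]\leq0$ whenever $K$ is non-increasing along $\rho$ and finite at $\rho(0)$.

In Theorem \ref{main1}, (1) implies (3) by (c), (3) implies (2) on taking $\vp=0$, and (2) implies (1) by (a).

The first assertion of Theorem \ref{main2} is contained in (a). If there is no cscK metric, then (b) or (c) applies, and stability fails at every $\vp$ with $K(\vp)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proper}]
Under either condition $K$ is bounded below, hence $G$-invariant by (A7). Suppose $K$ has the stated growth. By (A3) there is a minimizing sequence in $\cH_0$, and after moving it by $G$ we may assume it is $d_1$-bounded. By (A4) and Theorem \ref{minimizers}(1) it accumulates at a cscK potential.

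Conversely, suppose $K(\psi_j)$ is bounded above while $d_{1,G}(0,\psi_j)\to\infty$. After moving the $\psi_j$ by $G$, Lemma \ref{limitray}(2) gives a ray satisfying \eqref{escape}. By (a), there is then no cscK metric.
\end{proof}

\section{Appendix}

We list here the properties of $\cE^1$ and $K$ quoted in Sections 3 and 4. All of them are independent of \cite{cc1,cc2,cc3}. The constants $C$ depend only on $(M,\omega_0)$.

\medskip\noindent
\textbf{(A1)} (Chen \cite{chen00}, Darvas \cite{Dar}.) The completion $\cE^1$ of $(\cH,d_1)$ is the space of $\omega_0$-plurisubharmonic functions of finite energy. Convergence in $d_1$ implies convergence in $L^1$, and
\[
\int_M|u-v|\,(d\mu_u+d\mu_v)\leq C\,d_1(u,v).
\]
Any two points are joined by a distinguished constant speed geodesic, the finite energy geodesic, whose subsegments are again finite energy geodesics. The functional $E$ extends continuously to $\cE^1$ and is affine along these geodesics. So $\cE^1_0$ is complete and contains the geodesic between any two of its points.

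Suppose both endpoints lie in $\cH$, and regard the geodesic $u(t,x)$ as a function of $(\tau,x)$, where $\tau\in\mathbb C$ and $t=\re\tau$. Then $u$ is Lipschitz, its complex Hessian in $(\tau,x)$ is bounded, and $(\omega_0+\ddb u)^{n+1}=0$ almost everywhere.

\medskip\noindent
\textbf{(A2)} (\cite[Proposition 5.1]{BDL1}.) For two finite energy geodesics $\rho,\rho'$ on the same interval, $t\mapsto d_1(\rho(t),\rho'(t))$ is convex. Consequently geodesics depend continuously on their endpoints, and a pointwise limit of finite energy geodesics is a finite energy geodesic.

\medskip\noindent
\textbf{(A3)} (\cite{BB}, \cite[Sections 3 and 4]{BDL1}.) Each $J_\chi$ extends continuously to $\cE^1$ and is bounded on bounded sets. The formula $K=\Ent-J_{\Ric(\omega_0)}$ defines a lower semicontinuous function $\cE^1\to\mathbb R\cup\{\infty\}$, convex along finite energy geodesics. In particular $K$ is bounded below on bounded sets. Every $u\in\cE^1_0$ is the $d_1$-limit of potentials $u_j\in\cH_0$ with $K(u_j)\to K(u)$.

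\medskip\noindent
\textbf{(A4)} (\cite[Theorem 2.17]{BBEGZ}, \cite[Corollary 4.8]{BDL1}.) A bounded sequence in $\cE^1$ on which $K$ is bounded above has a $d_1$-convergent subsequence.

\medskip\noindent
\textbf{(A5)} (\cite[Corollary 1.2 and \S3.1.1]{BB}.) If $\chi$ is zero or a K\"ahler form, every solution $\vp\in\cH$ of \eqref{twisted} minimizes $K_\chi$ on $\cH$. This is a consequence of convexity.

\medskip\noindent
\textbf{(A6)} For $v,\vp\in\cH_0$,
\begin{gather*}
0\leq\frac1{n+1}I(v,\vp)\leq J_{\omega_v}(\vp)-J_{\omega_v}(v)\leq I(v,\vp)\leq C\,d_1(v,\vp),\\
d_1(0,\vp)\leq C\big(1+d_1(0,v)+I(v,\vp)\big).
\end{gather*}
The difference $J_{\omega_v}(\vp)-J_{\omega_v}(v)$ is the classical functional $I-J$ with reference metric $\omega_v$. So the first line consists of Aubin's inequalities \cite{Aubin} and (A1). The second line follows from $d_1(0,\vp)\leq C(1+I(0,\vp))$, see \cite[Proposition 5.5]{DR}, and $I(0,\vp)\leq C(I(0,v)+I(v,\vp))$, see \cite[Theorem 1.8]{BBEGZ}.

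\medskip\noindent
\textbf{(A7)} (\cite[Section 5]{DR}, \cite{Mab}.) The group $G$ acts on $\cE^1_0$ by isometries, so $d_{1,G}$ is a pseudometric. There is a homomorphism $\kappa:G\to\mathbb R$ with
\[
K(\sigma.\vp)=K(\vp)+\kappa(\sigma),
\]
and $\kappa=0$ exactly when the Futaki invariant vanishes. The identity is Mabuchi's for smooth $\vp$, and it extends to $\cE^1_0$ by (A3).

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin.
\newblock Some nonlinear problems in Riemannian geometry.
\newblock Springer, 1998, Chapter 7.

\bibitem{BB} R. Berman, B. Berndtsson.
\newblock Convexity of the $K$-energy on the space of K\"ahler metrics and uniqueness of extremal metrics.
\newblock J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi.
\newblock K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties.
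\newblock J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem{BDL1} R. Berman, T. Darvas, C. H. Lu.
\newblock Convexity of the extended $K$-energy and the large time behavior of the weak Calabi flow.
\newblock Geom. Topol. 21 (2017), 2945--2988.

\bibitem{BDL2} R. Berman, T. Darvas, C. H. Lu.
\newblock Regularity of weak minimizers of the $K$-energy and applications to properness and $K$-stability.
\newblock Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 267--289.

\bibitem{Bern} B. Berndtsson.
\newblock A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry.
\newblock Invent. Math. 200 (2015), 149--200.

\bibitem{chen00} X. X. Chen.
\newblock The space of K\"ahler metrics.
\newblock J. Differential Geom. 56 (2000), 189--234.

\bibitem{chen15} X. X. Chen.
\newblock On the existence of constant scalar curvature K\"ahler metric: a new perspective.
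\newblock arXiv:1506.06423.

\bibitem{cc1} X. X. Chen, J. Cheng.
\newblock On the constant scalar curvature K\"ahler metrics (I)---A priori estimates.
\newblock J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{cc2} X. X. Chen, J. Cheng.
\newblock On the constant scalar curvature K\"ahler metrics (II)---Existence results.
\newblock J. Amer. Math. Soc. 34 (2021), 937--1009; arXiv:1801.00656.

\bibitem{cc3} X. X. Chen, J. Cheng.
\newblock On the constant scalar curvature K\"ahler metrics (III)---General automorphism group.
\newblock arXiv:1801.05907.

\bibitem{Dar} T. Darvas.
\newblock The Mabuchi geometry of finite energy classes.
\newblock Adv. Math. 285 (2015), 182--219.

\bibitem{DH} T. Darvas, W. He.
\newblock Geodesic rays and K\"ahler--Ricci trajectories on Fano manifolds.
\newblock Trans. Amer. Math. Soc. 369 (2017), 5069--5085.

\bibitem{DL} T. Darvas, C. H. Lu.
\newblock Geodesic stability, the space of rays, and uniform convexity in Mabuchi geometry.
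\newblock Geom. Topol. 24 (2020), 1907--1967.

\bibitem{DR} T. Darvas, Y. Rubinstein.
\newblock Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics.
\newblock J. Amer. Math. Soc. 30 (2017), 347--387.

\bibitem{DD} A. Deruelle, E. Di Nezza.
\newblock Uniform estimates for cscK metrics.
\newblock Ann. Fac. Sci. Toulouse Math. 31 (2022).

\bibitem{Don} S. K. Donaldson.
\newblock Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics.
\newblock Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.

\bibitem{FL} F. T.-H. Fong, J. Liu.
\newblock Gromov--Hausdorff convergence of constant scalar curvature K\"ahler metrics near the canonical class.
\newblock arXiv:2610.21934.

\bibitem{GT} D. Gilbarg, N. Trudinger.
\newblock Elliptic partial differential equations of second order.
\newblock Second edition, Springer, 1983.

\bibitem{GP} B. Guo, D. H. Phong.
\newblock Uniform entropy and energy bounds for fully non-linear equations.
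\newblock arXiv:2207.08983.

\bibitem{GPS} B. Guo, D. H. Phong, J. Sturm.
\newblock Green's functions and complex Monge--Amp\`ere equations.
\newblock J. Differential Geom. 127 (2024).

\bibitem{Hashi} Y. Hashimoto.
\newblock Existence of twisted constant scalar curvature K\"ahler metrics with a large twist.
\newblock arXiv:1508.00513.

\bibitem{JP} S. Jubert, C.-M. Pan.
\newblock Extremal Sasaki manifolds and weighted K-stability.
\newblock arXiv:2610.10216.

\bibitem{Kol} S. Ko\l odziej.
\newblock The complex Monge--Amp\`ere equation.
\newblock Acta Math. 180 (1998), 69--117.

\bibitem{Liu} Y. Liu.
\newblock Existence of singular cscK metrics on klt varieties.
\newblock arXiv:2611.40313.

\bibitem{Lu} Y.-C. Lu.
\newblock Holomorphic mappings of complex manifolds.
\newblock J. Differential Geom. 2 (1968), 299--312.

\bibitem{Mab} T. Mabuchi.
\newblock $K$-energy maps integrating Futaki invariants.
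\newblock Tohoku Math. J. 38 (1986), 575--593.

\bibitem{PTT} C.-M. Pan, T. D. T\^o, A. Trusiani.
\newblock Singular cscK metrics on smoothable varieties.
\newblock Preprint, 2023.

\bibitem{Sz} G. Sz\'ekelyhidi.
\newblock An introduction to extremal K\"ahler metrics.
\newblock Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem{Tian} G. Tian.
\newblock On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$.
\newblock Invent. Math. 89 (1987), 225--246.

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove, X. Yang.
\newblock $C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry.
\newblock Calc. Var. Partial Differential Equations 54 (2015), 431--453.

\bibitem{Wang} Y. Wang.
\newblock On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations.
\newblock Math. Res. Lett. 19 (2012), 939--946.

\bibitem{Yau} S.-T. Yau.
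\newblock On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I.
\newblock Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{zeng} Y. Zeng.
\newblock Deformations from a given K\"ahler metric to a twisted cscK metric.
\newblock arXiv:1507.06287.

\end{thebibliography}
\end{document}
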